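\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\title{$P_t$-free graphs without short odd cycles are $3$-colourable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rojas and Stein showed that, for odd $t\ge 9$, the $3$-colouring problem can be solved in polynomial time for $P_t$-free graphs of odd girth at least $t-2$. We give a one-page proof of a stronger statement: all these graphs are $3$-colourable, and a $3$-colouring can be found by breadth-first search from a vertex of maximum degree. In particular, every $(P_9,C_3,C_5)$-free graph is $3$-colourable.
\end{abstract}

\section{Introduction}

A graph is \emph{$k$-colourable} if its vertex set can be covered by $k$ stable sets, and the \emph{$k$-colouring problem} asks whether a given graph has this property. The problem is NP-complete for each $k\ge 3$~\cite{Karp}, and it has been studied intensively for \emph{$H$-free} graphs, that is, graphs with no induced copy of a fixed graph $H$. The main open cases arise when $H$ is a path or a disjoint union of paths; see the survey~\cite{GJPS}. We write $P_t$ and $C_t$ for the path and the cycle on $t$ vertices.

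For $k\ge 4$, the complexity of $k$-colouring $P_t$-free graphs is known for every $t$~\cite{CSZ,HKLSS,Huang}. For $k=3$, Bonomo, Chudnovsky, Maceli, Schaudt, Stein and Zhong~\cite{BCMSSZ} found a polynomial time algorithm for $t=7$, and Pilipczuk, Pilipczuk and Rz\k{a}\.zewski~\cite{PPR} found a quasi-polynomial one for every fixed $t$. To our knowledge, no polynomial time algorithm is known for any $t\ge 8$.

More can be said if some cycles are forbidden as well. The \emph{odd girth} of a graph is the minimum length of an odd cycle in it, or infinity if there is no such cycle. Chudnovsky and Stacho~\cite{CS} proved that $P_8$-free graphs of odd girth at least $7$ are $3$-colourable. Rojas and Stein~\cite{RS} proved that for each odd $t\ge 9$ there is a polynomial time algorithm which decides whether a $P_t$-free graph of odd girth at least $t-2$ is $3$-colourable, and finds a $3$-colouring if there is one. They describe in detail how the graph attaches to an induced odd cycle, and use this description to reduce the problem to $2^{O(t)}$ instances of $2$-SAT. Zhou, Zhong and Huang~\cite{ZZH} later gave a polynomial time algorithm for the $P_{10}$-free graphs whose induced odd cycles all have length~$7$. They also remark that the analysis of~\cite{CS} extends to $P_t$-free graphs of odd girth $t-1$, for even $t$.

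We show that the answer to the decision problem of Rojas and Stein is always `yes'. Their theorem is therefore contained in the next one. Throughout, $n$ and $m$ are the numbers of vertices and edges of the graph.

\begin{theorem}\label{thm:main}
Let $t\ge 9$ be odd. Every $P_t$-free graph of odd girth at least $t-2$ is $3$-colourable, and a $3$-colouring can be found in time $O(n+m)$, with an implied constant independent of~$t$.
\end{theorem}

The case $t=9$ strengthens the result of Chudnovsky and Stacho mentioned above.

\begin{theorem}\label{thm:P9}
Every $(P_9,C_3,C_5)$-free graph is $3$-colourable.
\end{theorem}

When the odd girth is larger, the same argument allows us to forbid a longer path.

\begin{theorem}\label{thm:long}
Let $k\ge 3$. Every $P_{3k}$-free graph of odd girth at least $2k+1$ is $3$-colourable, and a $3$-colouring can be found in time $O(n+m)$.
\end{theorem}

The bounds $t\ge 9$ and $k\ge 3$ cannot be lowered, as the Gr\"otzsch graph is triangle-free, $P_6$-free and not $3$-colourable (see~\cite{RST}).

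Section~\ref{sec:over} explains the idea and its origin, and Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:main} we derive Theorem~\ref{thm:main} from a single lemma, which is proved in Section~\ref{sec:lemma}. Theorem~\ref{thm:long} is proved in Section~\ref{sec:long}, and Section~\ref{sec:time} deals with the running time.

\section{Overview of the proof}\label{sec:over}

Take a vertex $v$ of maximum degree in a connected graph satisfying the hypotheses of Theorem~\ref{thm:main}. We show that every induced odd cycle comes within distance $2$ of $v$. Otherwise, we could start at a suitable neighbour of $v$, walk through $v$ to the cycle and continue along it, obtaining an induced~$P_t$. Consequently, deleting the second neighbourhood of $v$, which is a stable set, leaves a bipartite graph.

The induced path just described is due to Rojas and Stein~\cite[Claim~5.2]{RS}, and a variant appears in~\cite{ZZH}. Rojas and Stein fix one cycle, and use the path to show that any vertex at distance $3$ from this cycle has its neighbourhood contained in that of another vertex. This is the first step of their structural analysis. Our contribution is to fix the vertex and let the cycle vary, after which no further analysis is needed. The general strategy of growing an induced path from a root into a part of the graph that is hard to colour goes back to Gy\'arf\'as~\cite{Gy}, and was used for approximate colouring in~\cite{CSSSZ}. None of the results cited in this paper is needed for our proofs.

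\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. The \emph{length} of a path or cycle is its number of edges. For a vertex $v$, we let $N_i(v)$ be the set of vertices at distance exactly $i$ from $v$, and we set $N(v):=N_1(v)$ and $N_{\ge i}(v):=\bigcup_{j\ge i}N_j(v)$. There are no edges between $N_i(v)$ and $N_j(v)$ if $|i-j|\ge 2$. The \emph{distance} from $v$ to a subgraph $C$ is the minimum distance from $v$ to a vertex of $C$.

A shortest odd cycle has no chord. Hence a graph without induced odd cycles is bipartite. For the same reason, having odd girth at least $t-2$ is equivalent to having no induced odd cycle of length at most $t-4$, for odd $t$. We need one more standard fact.

\begin{observation}\label{obs:stable}
If $G$ has odd girth greater than $2i+1$, then $N_i(v)$ is stable for every $v\in V(G)$.
\end{observation}

\begin{proof}
An edge inside $N_i(v)$, together with shortest paths from its ends to $v$, forms a closed walk of length $2i+1$. Such a walk contains an odd cycle of length at most $2i+1$.
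\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:main}

The following lemma turns a distant odd cycle into a long induced path.

\begin{lemma}\label{lem:path}
Let $G$ be a connected graph of odd girth at least $g\ge 5$, and let $v$ be a vertex of maximum degree in $G$. If an induced odd cycle $C$ of $G$ is at distance $d\ge 3$ from $v$, then $G$ has an induced path on $d+g-1$ vertices.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Treating the components separately, we may assume that our graph $G$ is connected. Let $v$ be a vertex of maximum degree. As $t-2\ge 7$, the sets $N_1(v)$ and $N_2(v)$ are stable by Observation~\ref{obs:stable}. By Lemma~\ref{lem:path} with $g=t-2$, an induced odd cycle inside $N_{\ge 3}(v)$ would give an induced path on at least $3+(t-2)-1=t$ vertices. So $G[N_{\ge 3}(v)]$ is bipartite.

Colour $G[N_{\ge 3}(v)]$ properly with colours $1$ and $2$, give colour $1$ to $N_1(v)$, and give colour $3$ to $\{v\}\cup N_2(v)$. Since there are no edges between $N_1(v)$ and $N_{\ge 3}(v)$, or between $v$ and $N_2(v)$, this is a $3$-colouring of $G$. The running time is checked in Section~\ref{sec:time}.
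\end{proof}

\section{The proof of Lemma~\ref{lem:path}}\label{sec:lemma}

Let $v_d,v_{d-1},\dots,v_0$ be a shortest path from $v=v_d$ to $C$, so that each $v_i$ is at distance $i$ from $C$. We extend the induced path $v_d,\dots,v_1$ at both ends, starting with the end at $C$.

\begin{claim}\label{cl:cycle}
There are consecutive vertices $c_1,\dots,c_{g-2}$ on $C$ of which only $c_1$ is adjacent to $v_1$.
\end{claim}

\begin{proof}
If $v_1$ has just one neighbour on $C$, start at this neighbour and follow $C$, which has at least $g$ vertices. Otherwise, the neighbours of $v_1$ cut $C$ into paths whose ends are adjacent to $v_1$ and whose inner vertices are not. As $C$ is odd, one of these paths, say $c_1,\dots,c_{\ell+1}$, has odd length~$\ell$. Together with $v_1$ it forms an odd cycle of length $\ell+2$. So $\ell\ge g-2$, and $c_1,\dots,c_{g-2}$ are as required.
\end{proof}

The vertices $c_1,\dots,c_{g-2}$ induce a path, because $C$ is an induced cycle of length at least $g$. We now turn to the other end.

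\begin{claim}\label{cl:root}
There is a vertex $w\in N(v)\setminus N(v_{d-2})$.
\end{claim}

\begin{proof}
The vertex $v_{d-3}$ is adjacent to $v_{d-2}$ but not to $v$. So if $N(v)\subseteq N(v_{d-2})$, then $v_{d-2}$ has larger degree than $v$, contrary to the choice of $v$.
\end{proof}

Being a neighbour of $v$, the vertex $w$ is at distance at least $d-1\ge 2$ from $C$. Thus it neither belongs to nor has a neighbour in $V(C)\cup\{v_0,\dots,v_{d-3}\}$, and it differs from $v_{d-2}$. By Claim~\ref{cl:root}, it is not adjacent to $v_{d-2}$, and in particular $w\ne v_{d-1}$. It is not adjacent to $v_{d-1}$ either, as $G$ has no triangle. Finally, none of $v_2,\dots,v_d$ has a neighbour on $C$. Therefore
\[
w,\ v_d,\ v_{d-1},\ \dots,\ v_1,\ c_1,\ \dots,\ c_{g-2}
\]
is an induced path, and it has $1+d+(g-2)=d+g-1$ vertices. This proves Lemma~\ref{lem:path}.\qed

\section{Adjustments for longer paths}\label{sec:long}

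For Theorem~\ref{thm:long}, we only have to let $N_{k-1}(v)$ take over the role of $N_2(v)$.

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Again, let $G$ be connected and let $v$ have maximum degree. The sets $N_0(v),\dots,N_{k-1}(v)$ are stable by Observation~\ref{obs:stable}. By Lemma~\ref{lem:path} with $g=2k+1$, an induced odd cycle inside $N_{\ge k}(v)$ would give an induced path on at least $k+(2k+1)-1=3k$ vertices. So we can colour $G[N_{\ge k}(v)]$ properly with colours $1$ and $2$. Now colour the sets $N_{k-1}(v),N_{k-2}(v),\dots,N_0(v)$ alternately with $3$ and $1$, starting with $3$. Every edge leaving $N_{\ge k}(v)$ ends in $N_{k-1}(v)$, so this is a $3$-colouring of $G$.
\end{proof}

\section{The complexity of the algorithm}\label{sec:time}

The algorithm finds the components of $G$ and a vertex $v$ of maximum degree in each of them. In each component, one breadth-first search computes the sets $N_i(v)$, and a second one $2$-colours $G[N_{\ge 3}(v)]$, or $G[N_{\ge k}(v)]$ in the case of Theorem~\ref{thm:long}. The colour of any other vertex is determined by its distance from $v$. These steps take time $O(n+m)$ in total. The algorithm for Theorem~\ref{thm:main} makes no use of the value of $t$, so the implied constant does not depend on it.

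\end{document}
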